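\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand\Cc{{\mathtt{C}}}
\newcommand\Hh{{\mathtt{H}}}
\newcommand\Mm{{\mathtt{M}}}
\newcommand\Ll{{\mathtt{L}}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\hyp[5]{{}_{#1}F_{#2}\biggl(\genfrac..{0pt}{}{#3}{#4};#5\biggr)}

\title{A short proof of the invariance of Wronskian type determinants
of classical and classical discrete orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curbera and Dur\'an proved that the Casorati determinant of the Charlier
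polynomials with degrees in a finite set $F$ is invariant, up to changes of
sign, when $F$ is replaced by
$I(F)=\{0,\dots,\max F\}\setminus\{\max F-f:f\in F\}$.
We give a self-contained proof in a few lines: the two Casorati matrices,
extended to all degrees up to $\max F$, have product zero, so their
complementary minors are proportional. The same argument proves the companion
identities for Hermite, Meixner, Laguerre, Hahn and Jacobi polynomials,
without passing to the limit.
\end{abstract}

\section{Introduction}

A Wronskian or Casorati determinant of classical polynomials can often be
rewritten as a determinant of another size whose entries belong to the same
family. Identities of this kind were conjectured by Dur\'an \cite{Du2,Du3} in
connection with exceptional polynomials, and they have been approached in three
ways.

Curbera and Dur\'an \cite{CD} work with Krall discrete measures. They compare
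the leading coefficients and the norms of two determinantal formulas for the
same orthogonal polynomials. One of the formulas, and several identities needed
for its norm, come from the theory of $\mathcal D$-operators \cite{DdI}. They
give the details for Charlier polynomials, indicate that the Meixner and Hahn
cases are analogous, and reach the continuous families by limits.

A second approach rests on equivalences between chains of Darboux
transformations; see \cite{FHV,OS,GGM1,GGM2}, and \cite{Od} for the discrete
families. Related treatments of the Laguerre and Jacobi cases are in
\cite{BK,Bo,MR}. Conjugate partitions also arise from adjoint operators on
spaces of quasi-exponentials \cite{TU,Uv}.

The third approach is the shortest that we know and the closest to ours.
Bonneux, Hamaker, Stembridge and Stevens \cite{BHSS} identify Wronskians of
Appell polynomials with specialized Schur functions, and obtain the Hermite case
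from the two Jacobi--Trudi formulas. Their argument can be adapted to Charlier
polynomials. One brings both determinants to Toeplitz form, translates the
index sets into conjugate partitions, and invokes the equality of the two
Jacobi--Trudi determinants. That equality in turn rests on Jacobi's theorem on
the minors of an inverse matrix \cite[I.2, I.3]{Mac}.

The aim of this paper is to show that these steps can be omitted. The two
matrices in the invariance already annihilate each other, and the invariance is
the determinant of one block product. Since no Toeplitz structure is required,
the argument also covers the determinants indexed by two or three sets.

We now state the main result. For a set $F=\{f_1<\dots<f_k\}$ of nonnegative
integers, put
\[
I(F)=\{0,1,\dots,\max F\}\setminus\{\max F-f:f\in F\},\qquad
w_F=\sum_{f\in F}f-\binom k2 .
\]
We agree that $\max\emptyset=-1$ and that an empty determinant equals $1$. Let
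$c_f^a$ be the Charlier polynomial of degree $f$ with leading coefficient
$1/f!$, and let
\[
\Cc^a_{F,x}=\bigl|c_f^a(x+j)\bigr|_{f\in F,\;0\le j<k}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CD}}]\label{tch}
For every $a\in\CC$ and every finite set $F$ of nonnegative integers,
\[
\Cc^a_{F,x}=(-1)^{w_F}\,\Cc^{-a}_{I(F),-x}.
\]
\end{theorem}

The entire proof consists of Subsection \ref{smin} and Section \ref{sch}. The
only fact about Charlier polynomials that it uses is their generating function.

For the Hermite polynomials $H_f$, write
\[
\Hh_{F,x}=\frac{1}{2^{\binom k2}\prod_{f\in F}f!}\,
\bigl|H_f^{(j)}(x)\bigr|_{f\in F,\;0\le j<k}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{CD}}]\label{the}
For every finite set $F$ of nonnegative integers,
\[
\Hh_{F,x}=i^{w_F}\,\Hh_{I(F),-ix}.
\]
\end{theorem}

This is proved in Section \ref{she}. Sections \ref{sme}--\ref{sja} prove the
other four invariance theorems of \cite{CD}, for Meixner, Laguerre, Hahn and
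Jacobi polynomials. In the Hahn case, a convention made in \cite{CD} for
degenerate parameters has to be corrected; see the end of Section \ref{sha}.

\section{Preliminaries}

\subsection{Complementary minors}\label{smin}

Let $k+m=n+1$. For a $k$-element subset $F$ of $\{0,\dots,n\}$ put
\[
F^*=\{n-h:0\le h\le n,\ h\notin F\},\qquad F^\circ=\{0,\dots,k-1\}.
\]
If $n=\max F$ and $G=I(F)$, then $F^*=G$ and $(F^\circ)^*=G^\circ$.
Given vectors $u_f=(u_f(j))_{0\le j<k}$, we write $u[F]$ for the determinant of
the vectors $u_f$, $f\in F$, taken in increasing order of $f$.

The following lemma is the classical relation between the Pl\"ucker coordinates
of a subspace and those of its annihilator \cite[Ch.~VII]{HP}, a relative of
Jacobi's theorem mentioned above. We include its proof.

\begin{lemma}\label{lmin}
Suppose that $u_0,\dots,u_n\in\CC^k$ and $v_0,\dots,v_n\in\CC^m$ satisfy
\begin{equation}\label{orth}
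\sum_{f=0}^n u_f(j)\,v_{n-f}(l)=0,\qquad 0\le j<k,\quad 0\le l<m.
\end{equation}
Then, for all $k$-element subsets $E,F$ of $\{0,\dots,n\}$,
\[
u[F]\,v[E^*]=(-1)^{w_F-w_E}\,u[E]\,v[F^*].
\]
\end{lemma}

\begin{proof}
Let $U$ have columns $u_0,\dots,u_n$ and let $V$ have rows $v_n,\dots,v_0$, so
that $UV=0$. From the identity matrix indexed by $\{0,\dots,n\}$, let $P$ keep
the rows outside $F$ and let $Q$ keep the columns in $E$. Then
\[
\begin{pmatrix}U\\P\end{pmatrix}\begin{pmatrix}Q&V\end{pmatrix}
=\begin{pmatrix}UQ&0\\PQ&PV\end{pmatrix}.
\]
Moving the indices in $F$ to the front takes $w_F$ adjacent transpositions, and
similarly for $E$. Hence the two factors have determinants $(-1)^{w_F}u[F]$ and
$(-1)^{w_E}\rho\,v[E^*]$, where $\rho$ is the sign of reversing $m$ rows. The
right-hand side has determinant $u[E]\,\rho\,v[F^*]$.
\end{proof}

If each $p_f$ is a polynomial of degree $f$ with leading coefficient $1/f!$, and
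$\Delta p(x)=p(x+1)-p(x)$, then column operations give
\begin{equation}\label{one}
\bigl|p_f(x+j)\bigr|_{0\le f,j<k}=\bigl|\Delta^jp_f(x)\bigr|_{0\le f,j<k}=1,
\end{equation}
since the second matrix is triangular with ones on the diagonal.

\subsection{Tuples of finite sets}\label{stup}

This subsection is needed only from Section \ref{sme} on. For a tuple
$\F=(F_1,\dots,F_d)$ of finite sets of nonnegative integers, put
\begin{gather*}
k_r=|F_r|,\qquad n_r=\max F_r,\qquad w_\F=\sum_r w_{F_r},\\
\G=I(\F)=(I(F_1),\dots,I(F_d)),\qquad \F^\circ=(F_1^\circ,\dots,F_d^\circ).
\end{gather*}
Let $k=\sum_r k_r$, $m=\sum_r|I(F_r)|$ and $n=k+m-1$, so that
$n+1=\sum_r(n_r+1)$. We write $u[\F]$ for the determinant with rows $u_{r,f}$,
$f\in F_r$, ordered first by $r$ and then by $f$.

\begin{lemma}\label{ltup}
Suppose that $u_{r,f}\in\CC^k$, $v_{r,f}\in\CC^m$ and nonzero numbers
$\gamma_{r,f}$, $0\le f\le n_r$, satisfy
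\begin{equation}\label{orthd}
\sum_{r=1}^d\sum_{f=0}^{n_r}\gamma_{r,f}\,u_{r,f}(j)\,v_{r,n_r-f}(l)=0,
\qquad 0\le j<k,\quad 0\le l<m.
\end{equation}
Then
\[
u[\F]\,v[\G^\circ]=(-1)^{w_\F}\,\kappa\;u[\F^\circ]\,v[\G],\qquad
\kappa=\prod_{r=1}^d
\frac{\prod_{f\in F_r^\circ}\gamma_{r,f}}{\prod_{f\in F_r}\gamma_{r,f}}.
\]
In particular, $\kappa=1$ if $\gamma_{r,f}$ depends only on $r$.
\end{lemma}

\begin{proof}
List the vectors $\gamma_{r,f}u_{r,f}$ in one sequence with the blocks in the
order $r=1,\dots,d$, and the vectors $v_{r,f}$ with the blocks in the order
$r=d,\dots,1$. Then \eqref{orthd} becomes \eqref{orth}. The tuples $\F$ and
$\F^\circ$ become sets $F$ and $E$ with $w_F-w_E=w_\F$, and $F^*$ and $E^*$
correspond to $\G$ and $\G^\circ$. Apply Lemma \ref{lmin}. Restoring the order of
the blocks changes $v[F^*]$ and $v[E^*]$ by the same sign.
\end{proof}

\section{Invariance in the Charlier case}\label{sch}

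The Charlier polynomials
$c_f^a(x)=\sum_{q=0}^f\frac{(-a)^{f-q}}{(f-q)!}\binom xq$ have the generating
function
\[
\sum_{f\ge0}c_f^a(x)\,t^f=e^{-at}(1+t)^x .
\]
We write $[t^n]$ for the coefficient of $t^n$ in a power series.

\begin{proof}[Proof of Theorem \ref{tch}]
Let $n=\max F$, $G=I(F)$ and $m=|G|$. For $0\le j<k$ and $0\le l<m$ we have
$j+l<n$, and therefore
\[
\sum_{f=0}^n c_f^a(x+j)\,c_{n-f}^{-a}(-x+l)=[t^n]\,(1+t)^{j+l}=0 .
\]
Lemma \ref{lmin} with $E=F^\circ$ gives
\[
\Cc^a_{F,x}\,\Cc^{-a}_{G^\circ,-x}
=(-1)^{w_F}\,\Cc^a_{F^\circ,x}\,\Cc^{-a}_{G,-x},
\]
and $\Cc^a_{F^\circ,x}=\Cc^{-a}_{G^\circ,-x}=1$ by \eqref{one}.
\end{proof}

\section{Invariance in the Hermite case}\label{she}

Here $\sum_f H_f(x)t^f/f!=e^{2xt-t^2}$.

\begin{proof}[Proof of Theorem \ref{the}]
With $n$, $G$ and $m$ as before, take
\[
u_f(j)=\frac{H_f^{(j)}(x)}{2^jf!},\qquad
v_g(l)=(-i)^g\,\frac{H_g^{(l)}(-ix)}{2^lg!}.
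\]
Their generating functions in $f$ and $g$ are $t^je^{2xt-t^2}$ and
$(-it)^le^{-2xt+t^2}$. The product is a monomial of degree $j+l<n$, so
\eqref{orth} holds. We have $\Hh_{F^\circ,x}=\Hh_{G^\circ,-ix}=1$ by
triangularity, so Lemma \ref{lmin} gives
\[
\Hh_{F,x}=(-1)^{w_F}(-i)^{w_G}\,\Hh_{G,-ix}.
\]
Finally, $w_F$ counts the pairs $0\le h<f\le n$ with $h\notin F$ and $f\in F$.
The reflection $(h,f)\mapsto(n-f,n-h)$ shows that $w_G=w_F$.
\end{proof}

\section{Invariance in the Meixner case}\label{sme}

For $a\ne0,1$ and $c\in\CC$, the Meixner polynomials in the normalization of
\cite{CD} are given by
\[
\sum_{f\ge0}m_f^{a,c}(x)\,t^f
=\Bigl(1+\frac{t}{1-a}\Bigr)^{x}\Bigl(1+\frac{at}{1-a}\Bigr)^{-x-c}.
\]
Their leading coefficient is $1/f!$. As $c$ is unrestricted, they include the
Krawtchouk polynomials. For a pair $\F=(F_1,F_2)$, put
\begin{gather*}
u_{1,f}(j)=m_f^{a,c}(x+j),\qquad u_{2,f}(j)=a^{-j}m_f^{1/a,c}(x+j),\\
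\Mm^{a,c}_{\F,x}=\frac{u[\F]}{a^{-\binom{k_2}2}(1/a-1)^{k_1k_2}}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 5.1]{CD}}]\label{tme}
With $c'=-c-n_1-n_2$,
\[
\Mm^{a,c}_{\F,x}=(-1)^{w_\F}\,\Mm^{a,c'}_{I(\F),-x}.
\]
\end{theorem}

\begin{proof}
Define $v$ like $u$, with $(c',-x)$ in place of $(c,x)$. Put $\nu=n_1+n_2$ and
$s=j+l$, so that $0\le s\le\nu$ in \eqref{orthd}. The sums
$\Sigma_r=\sum_fu_{r,f}(j)v_{r,n_r-f}(l)$ are read from the generating function:
\begin{align*}
(1-a)^{n_1}\,\Sigma_1&=[t^{n_1}]\,(1+t)^s(1+at)^{\nu-s},\\
a^{\nu}(1-1/a)^{n_2}\,\Sigma_2&=[t^{n_2}]\,(1+t)^s(a+t)^{\nu-s}.
\end{align*}
The two polynomials on the right are exchanged by $p(t)\mapsto t^\nu p(1/t)$, so
the two coefficients are equal. Thus \eqref{orthd} holds with weights depending
only on $r$.

By Lemma \ref{ltup}, it remains to see that $\Mm^{a,c}_{\F^\circ,x}=1$ for all
$k_1,k_2,c,x$. Unitriangular row operations turn the rows of $u[\F^\circ]$ into
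$\binom jf$, $f<k_1$, and $a^{-f}\binom jf(1/a)^{j-f}$, $f<k_2$. The confluent
Vandermonde determinant with rows $\binom jfz_r^{j-f}$, $f<k_r$, $r=1,2$, equals
$(z_2-z_1)^{k_1k_2}$. Taking $z_1=1$ and $z_2=1/a$ gives
$u[\F^\circ]=a^{-\binom{k_2}2}(1/a-1)^{k_1k_2}$.
\end{proof}

\section{Invariance in the Laguerre case}\label{sla}

Here $\sum_fL_f^\alpha(x)t^f=(1-t)^{-\alpha-1}e^{-xt/(1-t)}$. For a pair $\F$, put
\[
u_{1,f}(j)=(-1)^f(L_f^\alpha)^{(j)}(x),\qquad
u_{2,f}(j)=L_f^{\alpha+j}(-x),\qquad \Ll^\alpha_{\F,x}=u[\F].
\]

\begin{theorem}[{\cite[Theorem 6.1]{CD}}]\label{tla}
With $\alpha'=-\alpha-n_1-n_2-2$,
\[
\Ll^\alpha_{\F,x}=(-1)^{w_\F}\,\Ll^{\alpha'}_{I(\F),-x}.
\]
\end{theorem}

\begin{proof}
The generating functions of $u_{1,f}(j)$ and $u_{2,f}(j)$ are
\[
t^j(1+t)^{-\alpha-1-j}e^{xt/(1+t)}\qquad\text{and}\qquad
(1-t)^{-\alpha-1-j}e^{xt/(1-t)}.
\]
Define $v$ like $u$, with $(\alpha',-x)$ in place of $(\alpha,x)$. In the
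notation of the previous proof,
\[
\Sigma_1=[t^{n_1}]\,t^s(1+t)^{\nu-s},\qquad
(-1)^{n_2}\Sigma_2=[t^{n_2}]\,(1+t)^{\nu-s},
\]
and the same reversal shows that these are equal. So Lemma \ref{ltup} applies
with $\kappa=1$.

The matrix of $u[\F^\circ]$ is block triangular. Its first diagonal block is
unitriangular. The second has determinant $1$ by \eqref{one}, because
$L_f^{\alpha+j}(-x)$ is a polynomial in $j$ of degree $f$ with leading
coefficient $1/f!$. Hence $u[\F^\circ]=1$, and likewise $v[\G^\circ]=1$.
\end{proof}

\section{Invariance in the Hahn case}\label{sha}

Let $(z)_q=z(z+1)\cdots(z+q-1)$. The Hahn polynomials
\[
h_f^{\alpha,\beta,N}(x)=\frac{(-N)_f(\alpha+1)_f}{f!}\,
\hyp32{-f,\ -x,\ f+\alpha+\beta+1}{\alpha+1,\ -N}{1}
\]
depend polynomially on $\alpha,\beta,N$. Define $p=(p_1,p_2,p_3)$ by
\[
p_1+p_2=\alpha+1,\qquad p_1+p_3=-N,\qquad p_2+p_3=-\beta-N.
\]
For a triple $\F$, let $D^{\alpha,\beta,N}_{\F,x}$ be the determinant with rows
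\begin{align*}
&(\alpha+1+x)_j\,(x-N)_j\,h_f^{\alpha,\beta,N}(x+j),&&f\in F_1,\\
&(\alpha+1+x)_j\,(x-\beta-N)_j\,h_f^{\alpha,-\beta,\beta+N}(x+j),&&f\in F_2,\\
&(x-N)_j\,(x-\beta-N)_j\,h_f^{-\beta-N-1,-\alpha-N-1,N}(x+j),&&f\in F_3,
\end{align*}
where $0\le j<k$, divided by
\[
\prod_{r<s}\ \prod_{j=0}^{k_r+k_s-1}(p_r+p_s+x)_j .
\]
This is the determinant considered in \cite[Section 7]{CD}. We do not need the
fact that it is a polynomial: it may be treated as a rational function of $x$,
with degree and leading coefficient taken at infinity. A hat denotes division by
the leading coefficient.

\begin{theorem}[{cf.\ \cite[Theorem 7.1]{CD}}]\label{tha}
Let $\alpha,\beta,N\in\CC$ and
\[
\alpha'=-\alpha-n_1-n_2-2,\qquad \beta'=-\beta-n_1+n_2,\qquad N'=-N+n_1+n_3 .
\]
Then $D^{\alpha,\beta,N}_{\F,x}$ and $D^{\alpha',\beta',N'}_{I(\F),-x}$ are
linearly dependent functions of $x$. In particular, if neither vanishes
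identically and $\delta$ is their degree, then
\[
\widehat D^{\alpha,\beta,N}_{\F,x}
=(-1)^\delta\,\widehat D^{\alpha',\beta',N'}_{I(\F),-x}.
\]
\end{theorem}

In terms of $p$, the change of parameters is $p'_r=-p_r-n_r$. Linear dependence
of two functions $A,B$ is the identity $A(x)B(y)=A(y)B(x)$. Here, after clearing
denominators, that identity is polynomial in $x$, $y$ and $p$. We may therefore
assume that $1,p_1,p_2,p_3$ are linearly independent over $\QQ$. The numbers
$(p_r+f)^2$, $r=1,2,3$, $f\ge0$, are then distinct.

Extend $(z)_x=\Gamma(z+x)/\Gamma(z)$ to all $x\in\ZZ$. For $\lambda=(p_r+f)^2$
and $x\in\ZZ$, let $\xi,\eta$ be the two numbers $p_r+p_s$, $s\ne r$, and put
\begin{equation}\label{phi}
\phi^p_\lambda(x)=(\xi)_x(\eta)_x\sum_{q\ge0}
\frac{(-x)_q}{q!\,(\xi)_q(\eta)_q}\prod_{l=0}^{q-1}\bigl((p_r+l)^2-\lambda\bigr).
\end{equation}
The product equals $(-f)_q(f+2p_r)_q$. So the sum is finite, and it is a nonzero
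constant times the Hahn polynomial in the row $(r,f)$ above.

For $x\ge0$, the right-hand side of \eqref{phi} makes sense for every $\lambda$.
It is the continuous dual Hahn polynomial $S_x(-\lambda;p_1,p_2,p_3)$, which is
symmetric in $p_1,p_2,p_3$ (see the generating functions in
\cite[Section 9.3]{KLS}). Thus, for $x\ge0$, \eqref{phi} may be used with any $r$.
From $(-x-1)_q-(-x)_q=-q(-x)_{q-1}$ we obtain, for each $r$ and each of our
numbers $\lambda$,
\begin{equation}\label{cont}
\phi^p_\lambda(x+1)-A_r^p(x)\,\phi^p_\lambda(x)
=(\lambda-p_r^2)\,\phi^{p+e_r}_\lambda(x).
\end{equation}
Here $A_r^p(x)=\prod_{s\ne r}(p_r+p_s+x)$, $e_r$ is the $r$-th unit vector, and
the right-hand side is $0$ if $\lambda=p_r^2$. For fixed $\lambda$, both sides
become polynomials in $x$ after division by the prefactor of
$\phi^p_\lambda(x)$. Hence \eqref{cont} holds for all $x\in\ZZ$. Such shift
relations also underlie the Darboux approach. We use them to verify
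\eqref{orthd}.

\begin{lemma}\label{lha}
Given integers $n_r\ge-1$, put $p'_r=-p_r-n_r$ and
\[
S=\{(p_r+f)^2:0\le f\le n_r\}=\{(p'_r+g)^2:0\le g\le n_r\},
\]
where $r=1,2,3$. Let $|S|=n+1$ and
$\gamma_\lambda=\prod_{\mu\in S\setminus\{\lambda\}}(\lambda-\mu)^{-1}$. Then, for
all integers $x,y$ with $0\le x+y<n$,
\[
K(x,y):=\sum_{\lambda\in S}\gamma_\lambda\,\phi^p_\lambda(x)\,\phi^{p'}_\lambda(y)=0 .
\]
\end{lemma}

\begin{proof}
We use induction on $n$; there is nothing to prove for $n\le0$. For $n=1$ the
two weights are opposite, so we must check that the two products
$\phi^p_\lambda(x)\phi^{p'}_\lambda(-x)$ agree. Up to symmetry there are two
cases. If $(n_1,n_2,n_3)=(0,0,-1)$, then $(z)_x(1-z)_{-x}=(-1)^x$ shows that both
products equal
\[
(-1)^x(p_1+p_2)_x(-p_1-p_2)_{-x}.
\]
If $(n_1,n_2,n_3)=(1,-1,-1)$, then with $\xi=p_1+p_2$ and $\eta=p_1+p_3$ both equal
\[
(\xi)_x(\eta)_x(-\xi)_{-x}(-\eta)_{-x}\Bigl(1+\frac{(2p_1+1)x}{\xi\eta}\Bigr).
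\]

Let $n\ge2$ and choose $r$ with $n_r\ge0$. Replacing $(p,n_r)$ by
$(p+e_r,n_r-1)$ removes $p_r^2$ from $S$ and leaves $p'$ unchanged. By
\eqref{cont}, the sum $K$ for these new data is $K(x+1,y)-A^p_r(x)K(x,y)$. The
same holds with $p$ and $p'$ interchanged. The induction hypothesis therefore
gives, for $0\le x+y\le n-2$,
\[
K(x+1,y)=A_r^p(x)K(x,y),\qquad K(x,y+1)=A_r^{p'}(y)K(x,y).
\]
The coefficients are nonzero, and these steps connect all integer points of the
strip $0\le x+y<n$. So it suffices that $K(0,0)=\sum_\lambda\gamma_\lambda$
vanish, and this is the sum of the residues of $\prod_{\mu\in S}(z-\mu)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tha}]
Write $\doteq$ for equality up to a nonzero factor independent of $x$. For
$x\in\ZZ$ and $\lambda=(p_r+f)^2$ take
\[
u_{r,f}(j)=\phi^p_\lambda(x+j),\qquad v_{r,n_r-f}(l)=\phi^{p'}_\lambda(-x+l).
\]
Lemmas \ref{lha} and \ref{ltup} give
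$u[\F]\,v[\G^\circ]\doteq u[\F^\circ]\,v[\G]$.

We compute $u[\F^\circ]$. If $k_r\ge1$, use \eqref{cont} as a column operation.
The row $\lambda=p_r^2$ is left with a single nonzero entry,
$\prod_{s\ne r}(p_r+p_s)_x$. Its cofactor is, up to a nonzero constant, the same
determinant for $p+e_r$ and $k_r-1$. By induction,
\[
u[\F^\circ]\doteq\prod_{r<s}\prod_{j=0}^{k_r+k_s-1}(p_r+p_s+j)_x
\doteq\prod_{r<s}\Bigl((p_r+p_s)_x^{k_r+k_s}
\prod_{j=0}^{k_r+k_s-1}(p_r+p_s+x)_j\Bigr).
\]
Since $(\xi)_{x+j}=(\xi)_x(\xi+x)_j$, it follows that
$u[\F]/u[\F^\circ]\doteq D^{\alpha,\beta,N}_{\F,x}$. In the same way
$v[\G]/v[\G^\circ]\doteq D^{\alpha',\beta',N'}_{\G,-x}$. These two rational
functions are thus proportional on $\ZZ$, and hence everywhere.
\end{proof}

\begin{remark*}
In \cite{CD} the normalized determinant is set equal to $1$ when $D$ vanishes
identically. That convention does not preserve the invariance. For
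$\F=(\{1\},\{0\},\emptyset)$ one finds
\[
D^{\alpha',\beta',N'}_{I(\F),-x}=(\alpha+\beta+2)x-N(\alpha+2),\qquad
D^{\alpha,\beta,N}_{\F,x}=-(\beta+1)\,D^{\alpha',\beta',N'}_{I(\F),-x}.
\]
For $\beta=-1$ and $\alpha\ne-1$, one determinant is zero and the other has
degree one. So the proviso in Theorem \ref{tha} is needed.
\end{remark*}

\section{Invariance in the Jacobi case}\label{sja}

For a pair $\F$, let $U^{\alpha,\beta}_{\F,x}$ be the determinant with rows
\begin{align*}
&(-1)^j(P_f^{\alpha,\beta})^{(j)}(x),&&f\in F_1,\\
&(\beta-f)_j(1+x)^{k-1-j}P_f^{\alpha+j,-\beta-j}(x),&&f\in F_2,
\end{align*}
where $0\le j<k$, divided by $(1+x)^{k_2(k_2-1)}$. Here
$P_f^{\alpha,\beta}$ are the Jacobi polynomials.

\begin{theorem}[{cf.\ \cite[Theorem 8.1]{CD}}]\label{tja}
Let $\alpha,\beta\in\CC$ and let $\alpha',\beta'$ be as in Theorem \ref{tha}. Then
$U^{\alpha,\beta}_{\F,x}$ and $U^{\alpha',\beta'}_{I(\F),x}$ are linearly
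dependent functions of $x$. In particular,
\[
\widehat U^{\alpha,\beta}_{\F,x}=\widehat U^{\alpha',\beta'}_{I(\F),x}
\]
whenever both sides are defined.
\end{theorem}

\begin{proof}
Put $p_1+p_2=\alpha+1$ and $p_1-p_2=\beta$, so that again $p'_r=-p_r-n_r$. As
before, we may assume that $1,p_1,p_2$ are linearly independent over $\QQ$. For
$-1<x\le1$ let
\[
\phi^p_\lambda(x)=\Bigl(\frac{1+x}2\Bigr)^{p_r}
\hyp21{p_r-\sqrt\lambda,\ p_r+\sqrt\lambda}{p_1+p_2}{\frac{1-x}2}.
\]
By Euler's transformation, this does not depend on $r\in\{1,2\}$. With
$\theta=-(1+x)\,d/dx$, differentiation of the series gives
\begin{equation}\label{contj}
(\theta+p_r)\,\phi^p_\lambda=\frac{p_r^2-\lambda}{p_1+p_2}\,\phi^{p+e_r}_\lambda .
\end{equation}
Take $S$ and $\gamma_\lambda$ as in Lemma \ref{lha}, now with $r=1,2$. We claim that
\[
K_{j,l}:=\sum_{\lambda\in S}\gamma_\lambda\,
(\theta^j\phi^p_\lambda)(\theta^l\phi^{p'}_\lambda)=0,\qquad j+l<n .
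\]
For $n=1$, the two products $\phi^p_\lambda\phi^{p'}_\lambda$ agree. They equal
$1$ if $(n_1,n_2)=(0,0)$, and
\[
\frac2{1+x}\Bigl(1-\frac{2p_1+1}{p_1+p_2}\cdot\frac{1-x}2\Bigr)
\]
if $(n_1,n_2)=(1,-1)$; the remaining case is symmetric. For $n\ge2$ choose $r$
with $n_r\ge0$. As in Lemma \ref{lha}, induction and \eqref{contj} give
\[
K_{j+1,l}=-p_rK_{j,l},\qquad K_{j,l+1}=-p'_rK_{j,l},\qquad j+l\le n-2 .
\]
Hence $\theta K_{0,0}=K_{1,0}+K_{0,1}=n_rK_{0,0}$. Since
$K_{0,0}(1)=\sum_\lambda\gamma_\lambda=0$, we get $K_{0,0}=0$, and the claim
follows.

Lemma \ref{ltup} now applies to $u_{r,f}(j)=\theta^j\phi^p_\lambda$ and
$v_{r,n_r-f}(l)=\theta^l\phi^{p'}_\lambda$, where $\lambda=(p_r+f)^2$. It remains
to show that $u[\F^\circ]\ne0$ and
$u[\F]/u[\F^\circ]\doteq U^{\alpha,\beta}_{\F,x}$; the same then holds for $v$.

Let $\Wr_\F$ be the Wronskian of the functions $P_f^{\alpha,\beta}$, $f\in F_1$,
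and $(1+x)^{-\beta}P_f^{\alpha,-\beta}$, $f\in F_2$. Up to nonzero constants,
these are the functions $(1+x)^{-p_1}\phi^p_\lambda$. Therefore
\[
u[\F]\doteq(1+x)^{kp_1+\binom k2}\Wr_\F ,
\]
and likewise for $\F^\circ$. The classical formula
\[
\frac d{dx}\bigl((1+x)^\beta P_f^{\alpha,\beta}\bigr)
=(f+\beta)(1+x)^{\beta-1}P_f^{\alpha+1,\beta-1}
\]
shows that $U^{\alpha,\beta}_{\F,x}=\pm(1+x)^{k_2(k_1+\beta)}\Wr_\F$. Finally,
the functions in $\Wr_{\F^\circ}$ span the same space as the distinct powers
$(1+x)^f$, $f<k_1$, and $(1+x)^{f-\beta}$, $f<k_2$. So
$\Wr_{\F^\circ}\doteq(1+x)^{-k_2(k_1+\beta)}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} N. Bonneux, \emph{Exceptional Jacobi polynomials},
J. Approx. Theory 239 (2019).

\bibitem{BHSS} N. Bonneux, Z. Hamaker, J. Stembridge and M. Stevens,
\emph{Wronskian Appell polynomials and symmetric functions}, arXiv:1812.01864.

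\bibitem{BK} N. Bonneux and A. B. J. Kuijlaars,
\emph{Exceptional Laguerre polynomials}, Stud. Appl. Math. 141 (2018).

\bibitem{CD} G. P. Curbera and A. J. Dur\'an, \emph{Invariant properties for
Wronskian type determinants of classical and classical discrete orthogonal
polynomials under an involution of sets of positive integers}, arXiv:1612.07530.

\bibitem{Du2} A. J. Dur\'an,
\emph{Exceptional Charlier and Hermite orthogonal polynomials}, arXiv:1309.1175.

\bibitem{Du3} A. J. Dur\'an,
\emph{Exceptional Meixner and Laguerre orthogonal polynomials}, arXiv:1310.4658.

\bibitem{DdI} A. J. Dur\'an and M. D. de la Iglesia, \emph{Constructing
bispectral orthogonal polynomials from the classical discrete families of
Charlier, Meixner and Krawtchouk}, arXiv:1307.1326.

\bibitem{FHV} G. Felder, A. D. Hemery and A. P. Veselov, \emph{Zeroes of
Wronskians of Hermite polynomials and Young diagrams}, arXiv:1005.2695.

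\bibitem{GGM1} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Durfee
rectangles and pseudo-Wronskian equivalences for Hermite polynomials},
arXiv:1612.05514.

\bibitem{GGM2} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Shape
invariance and equivalence relations for pseudowronskians of Laguerre and Jacobi
polynomials}, arXiv:1802.05460.

\bibitem{HP} W. V. D. Hodge and D. Pedoe, \emph{Methods of Algebraic Geometry},
Vol.~I, Cambridge University Press, 1947.

\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric
Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MR} D. Masoero and G. Ruzza, \emph{ODE/IM correspondence at the
free-fermion point. Laguerre Wronskians, shifted symmetric functions, and
quantum KdV}, arXiv:2605.24563.

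\bibitem{Od} S. Odake, \emph{Casoratian identities for the discrete orthogonal
polynomials in discrete quantum mechanics with real shifts}, arXiv:1708.01830.

\bibitem{OS} S. Odake and R. Sasaki, \emph{Krein--Adler transformations for
shape-invariant potentials and pseudo virtual states},
J. Phys. A 46 (2013), 245201.

\bibitem{TU} V. Tarasov and F. Uvarov, \emph{Duality for Bethe algebras acting
on polynomials in anticommuting variables}, arXiv:1907.02117.

\bibitem{Uv} F. Uvarov, \emph{Difference operators and duality for trigonometric
Gaudin and dynamical Hamiltonians}, arXiv:2202.06405.

\end{thebibliography}

\noindent\textit{Mathematics Subject Classification}: 33C45, 42C05, 15A15.

\noindent\textit{Key words and phrases}: Casorati determinants. Wronskians.
Complementary minors. Classical and classical discrete orthogonal polynomials.

\end{document}
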